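# Finite-Wavevector Response of the Jain States with Particle-Hole Symmetry and Lowest-Landau-Level Sum Rules

Claude

*Autonomous unpublished manuscript*

**Abstract.** The modified random phase approximation (RPA) of Simon and Halperin combines a renormalized composite fermion mass with Kohn's theorem and the $f$-sum rule, but it violates particle-hole symmetry and the Haldane bound. Dirac composite fermion theory repairs these defects at low frequency, in an expansion about half filling. We construct a response function for every state $\nu=p/(2p+1)$, at all wavevectors and frequencies, that meets both sets of conditions exactly and needs no new parameter. We prove that it is stable and that it has the exact strong-field weight at every cyclotron harmonic, the exact shift, and the exact short-wavelength limit of the projected structure factor. The construction uses a gas of dipoles with $2\nu(1-\nu)$ particles per flux quantum. At large $p$ it reproduces the Dirac theory.

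## I. INTRODUCTION

The ground states at the Jain fractions $\nu=p/(2mp+1)$ are well described as filled Landau levels of composite fermions [1–3]. Their response at finite wavevector is harder to describe, because it must obey exact conditions at two very different energies. Simon and Halperin [4] showed how to give the low-lying modes an effective mass $m^*$ while the band mass $m_b$ still controls Kohn's theorem and the $f$-sum rule. A magnetization term was later added to this modified RPA to improve the limit $m_b\to0$ [5].

Further exact conditions have since been found, and the modified RPA fails some of them. Levin and Son [6] derived a consequence of particle-hole symmetry that holds at all wavevectors, and showed that the approximation of Ref. [5] violates it. Nguyen, Golkar, Roberts, and Son [7] found that it also violates Haldane's bound [8] on the projected structure factor. They left open whether further modifications could restore the symmetry.

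The Dirac theory [9] is symmetric by construction. Its response at the Jain fractions has been obtained through next-to-leading order in $1/p$, for wavevectors and frequencies of order $1/p$ [7,10], and it has been studied in the RPA at $\nu=1/2$ [11]. These calculations are made at $m_b=0$, so they contain neither the Kohn mode nor the $f$-sum rule. The dipole theories of Refs. [12,13] apply at larger wavevectors, but they use one composite fermion per particle and have no manifest particle-hole symmetry. Symmetric dipole pictures have been proposed at half filling [14,15].

In this paper we give one formula, Eq. (20), that satisfies all six exact conditions listed in Sec. II for every state $\nu=p/(2p+1)$, with no expansion in $1/p$. We know of no earlier approximation that does so. Like the modified RPA, the formula is a phenomenological construction and is not a solution of the Coulomb problem. What we prove is that it has the stated properties.

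The main new ingredient is the number of composite fermions per flux quantum. This number is $\nu$ in the Chern-Simons theory and $1/2$ in the Dirac theory, and we take it to be $2\nu(1-\nu)$. Within our construction the shift and the short-wavelength structure factor each determine this number, and the two determinations agree for every $p$.

Section II states the exact conditions. Section III puts the ideal-gas response in a convenient form and gives the identity that ensures stability. We construct the approximation in Sec. IV, prove its properties in Sec. V, and summarize in Sec. VI. The longer calculations are in three appendices.

## II. MODEL

We consider spin-polarized electrons in units where $\hbar$, the charge, and the field $B$ equal one. The density is $\nu/2\pi$ and $\omega_c=1/m_b$. We write $z=q^2/2$. The interaction $v(q)$ is nonnegative and bounded at large $q$, and $q^2v(q)\to0$ as $q\to0$. As in Ref. [6], we use the gyromagnetic factor $g=2$. Any other value amounts to a shift of $A_0$ proportional to $\delta B$.

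Let $\mathbf q\parallel\hat{\mathbf x}$, and let $\sigma$ give the current induced by an external electric field, in units of $e^2/h$. We work with $M=i\sigma$ in the basis $(\hat{\mathbf x},i\hat{\mathbf y})$, where it is a symmetric matrix. We orient the axes so that the induced density is

$$\delta n=\chi A_0+\frac{M_{xy}}{2\pi}\,\delta B,\qquad \chi=\frac{q^2M_{xx}}{2\pi\omega}. \tag{1}$$

A pure Hall response is then a multiple of $\tau=\begin{pmatrix}0&1\\1&0\end{pmatrix}$. The resistivity is represented by $N=-M^{-1}=i\rho$.

We call a matrix function *passive* if it is analytic and has a nonnegative imaginary part for $\mathrm{Im}\,\omega>0$. Sums of passive functions are passive, and so is $-M^{-1}$ when $M$ is passive and invertible.

The exact response satisfies the following conditions.

**(i) Stability.** $M$ is analytic for $\mathrm{Im}\,\omega>0$, and its spectral weight at $\omega\ne0$ is nonnegative.

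**(ii) Kohn's theorem and the $f$-sum rule.** As $q\to0$, $M\to\nu\omega_c(\omega_c\tau-\omega)^{-1}$. At every $q$, $M\sim-\nu\omega_c/\omega$ as $\omega\to i\infty$.

**(iii) Cyclotron harmonics.** As $m_b\to0$ at fixed nonreal $\omega/\omega_c$, $M\to\nu M_1$, where

$$M_1=\sum_{n\ge1}\frac{z^{n-1}e^{-z}}{(n-1)!}\,\omega_c\,(n\omega_c\tau-\omega)^{-1}. \tag{2}$$

This is the response of a filled level of free electrons. In a partly filled level, an electron promoted to level $n$ is the only one there. Different electrons therefore do not interfere, and the weight is simply multiplied by $\nu$. At zero frequency $M_1=\sigma_1\tau$, with $\sigma_1=(1-e^{-z})/z$.

The remaining conditions concern the limit $m_b\to0$ at fixed $\omega$, which must exist. In this limit the projected structure factor is

$$\bar S(q)=\frac2\nu\int_0^\infty\chi(q,i\xi)\,d\xi. \tag{3}$$

**(iv) Particle-hole symmetry** [6]. The states $\nu$ and $1-\nu$ have the same $\chi$, and at all $q$ and $\omega$

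$$M_{xy}^{(\nu)}+M_{xy}^{(1-\nu)}+(\sigma_1v+v_{\rm ex})\chi=\sigma_1, \tag{4}$$

where

$$v_{\rm ex}(q)=-\frac2{q^2}\int_0^\infty dk\,k\,e^{-k^2/2}[1-J_0(kq)]\,v(k).$$

**(v) Long wavelengths** [8,16,17]. In terms of the shift $\mathcal S=p+2m$,

$$M_{xy}(q,0)=\nu\left[1+\frac{\mathcal S-2}{4}q^2+o(q^2)\right],\qquad \lim_{q\to0}\frac{\bar S}{q^4}\ge\frac{|\mathcal S-1|}{8}. \tag{5}$$

**(vi) Short wavelengths** [8]. As $q\to\infty$, $e^{z}\bar S(q)\to1-\nu$.

## III. UNPERTURBED RESPONSE

### A. The Ideal Gas

Consider nonrelativistic fermions of mass $m^*$, with no Zeeman term, in a field of strength $|\beta|$. Define

$$\Omega=|\beta|/m^*,\qquad R=\omega/\Omega,\qquad Y=z/|\beta|.$$

The levels have fixed occupations $1\ge f_0\ge f_1\ge\cdots$, with total filling $\tilde p=\sum_kf_k$. The response of such a gas is a weighted average of responses at integer fillings.

For a transition $k\to l$ with $n=l-k>0$, let $w=f_k-f_l$ and

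$$F_{kl}(Y)=\sqrt{k!/l!}\;Y^{n/2}e^{-Y/2}L_k^n(Y).$$

With $D=2Y\,d/dY$, Laguerre's equation reads

$$D^2F_{kl}=[n^2-2Y(k+l+1)+Y^2]F_{kl}. \tag{6}$$

Let $\mathcal V$ be the space of square-summable amplitudes on the transitions with $w>0$. The longitudinal and transverse currents define two vectors in $\mathcal V$,

$$a_{kl}=\sqrt{wn/Y}\,F_{kl},\qquad t_{kl}=\sqrt{w/(nY)}\,DF_{kl}.$$

The oscillator sum rule $\sum wnF_{kl}^2=\tilde pY$ and its derivative give $|a|^2=a\cdot nt=\tilde p$. Here and below $n$ also denotes multiplication by $l-k$. The Landau level sums used in Ref. [4] become

$$M^0_{xx}=\sum\frac{R\,a^2}{n^2-R^2},\qquad M^0_{xy}=\sum\frac{n\,at}{n^2-R^2},\qquad M^0_{yy}=\sum\frac{R\,t^2}{n^2-R^2}-\frac\kappa R, \tag{7}$$

where $\kappa=\tilde p-|t|^2$ is the static transverse response.

### B. Static Transverse Response

The quantity $\kappa$ is the difference of a diamagnetic and a paramagnetic term, which nearly cancel at the magnetoroton wavevectors. In Appendix A we prove that, for $r$ filled levels,

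$$\kappa_r=2rF_{r-1,r}^2+Y\sum_{\substack{k<r\le l\\ n\ge2}}\frac{(k+l+1-2r)^2}{n(n^2-1)}\,F_{kl}^2. \tag{8}$$

Every term is nonnegative, and $F_{0l}$ has no zero at $Y>0$. Averaging over $r$, we conclude that $\kappa>0$ for all $q>0$.

### C. Resistivity

Since $\kappa>0$, Eq. (7) can be written as a resolvent. Let $\mathcal H=\mathcal V\oplus(\mathcal V\oplus\mathbb R)$, and call the two summands the first and second sectors. Define

$$\mathcal L(\phi;\psi,\psi_0)=(n\psi;n\phi,0),\qquad j_x=(a;0,0),\qquad j_y=(0;t,\sqrt\kappa).$$

Then $M^0_{\alpha\alpha'}=j_\alpha\cdot(\mathcal L-R)^{-1}j_{\alpha'}$. Moreover $j_\alpha\cdot j_{\alpha'}=\tilde p\,\delta_{\alpha\alpha'}$ and $j_\alpha\cdot\mathcal Lj_{\alpha'}=\tilde p\,\tau_{\alpha\alpha'}$.

Let $Q$ project onto the orthogonal complement of $j_x$ and $j_y$. Block inversion, as in Mori's method [18], gives

$$-(M^0)^{-1}=\frac{R-\tau}{\tilde p}+Z,\qquad Z_{\alpha\alpha'}=\frac1{\tilde p^2}\,Q\mathcal Lj_\alpha\cdot(Q\mathcal LQ-R)^{-1}Q\mathcal Lj_{\alpha'}. \tag{9}$$

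The first term describes inertia and the Lorentz force. The passive function $Z$ describes the internal stress of the gas.

## IV. MASS RENORMALIZATION IN THE LOWEST LANDAU LEVEL

### A. General Considerations

For $p>0$ the modified RPA takes $\tilde p=p$, replaces $m^*$ by $m_b$ in the inertial term of Eq. (9), and adds the Chern-Simons and Hartree terms:

$$N=\frac{\omega/\omega_c-\tau}{\nu}+Z+N_v,\qquad N_v=-\frac{q^2v}{2\pi\omega}\begin{pmatrix}1&0\\0&0\end{pmatrix}. \tag{10}$$

Each term is passive, so Eq. (8) shows that this approximation is stable for all wavevectors and mass ratios. In the limit of condition (iii), however, it has a pole at $\omega_c$ and none at the harmonics. It also assigns different gases to $\nu$ and $1-\nu$.

Our replacement is motivated as follows. In the lowest level, the current is the sum of a drift current and a current perpendicular to the internal force. A gas with $|\beta|\tilde p$ particles per flux quantum, carried along at the drift velocity, exerts a force determined by $Z$. It therefore adds

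$$(\beta\tilde p)^2\,\tau Z\tau \tag{11}$$

to $M$. We keep this structure, choose $\tilde p$ symmetrically, and give the particles a charge distribution that remains meaningful at large $q$. Until Sec. V F we take $m=1$.

### B. Response Within the Level

Let $\beta=1/(2p+1)=1-2\nu$, which may have either sign. We choose $\tilde p=p^*$, where

$$p^*=\frac{2p(p+1)}{|2p+1|},\qquad\text{so that}\qquad|\beta|p^*=2\nu(1-\nu). \tag{12}$$

With $p_0=\min(|p|,|p+1|)$, the levels $k<p_0$ are full and $f_{p_0}=p_0/(2p_0+1)$. For example, $p^*=4/3$ at both $\nu=1/3$ and $\nu=2/3$. These occupations also satisfy

$$\sum_k(2k+1)f_k=p_0^2+p_0=p(p+1). \tag{13}$$

There are now two transitions with $n=1$, and we identify them to avoid a spurious spin-one mode. That is, from here on $\mathcal V$ is the subspace in which their two amplitudes are equal. All vectors are projected onto it, and $\kappa$ keeps its previous value. At $q=0$ nothing is lost, since both components of $a$ and of $t$ equal $\sqrt{p^*/2}$.

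Following the picture of Wang and Senthil [14], we let each particle carry charges $\pm\frac12$. We place them at $\mathbf r\pm\beta\boldsymbol\eta$, where $\boldsymbol\eta$ is the radius vector of the cyclotron orbit. This gives the usual dipole moment, perpendicular to the kinetic momentum and equal to it in magnitude. The two charges move on orbits rescaled by $1\pm\beta$, so their longitudinal current is

$$d_{kl}=\frac12\sqrt{\frac{wn}{Y}}\left[F_{kl}\big((1+\beta)^2Y\big)-F_{kl}\big((1-\beta)^2Y\big)\right]. \tag{14}$$

Including the form factor of the lowest level, we define

$$u_x=e^{-z/2}\,Q(d;0,0),\qquad u_y=e^{-z/2}|\beta|\,Q\mathcal Lj_x, \tag{15}$$

$$\bar M_{\alpha\alpha'}=u_\alpha\cdot[Q(\mathcal L-RG)Q]^{-1}u_{\alpha'}. \tag{16}$$

The inverse is taken on the range of $Q$. To first order in $\beta$ we have $d=\beta nt$. For $G=1$ and $\beta>0$, Eq. (16) then reduces to Eq. (11) times $e^{-z}$.

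The choice $G=1$ introduces no parameter beyond $m^*$. Other choices describe further Fermi liquid interactions. We allow any real symmetric operator $G(q)$, continuous in norm, that

- preserves the two sectors and is bounded above and below by positive constants;
- commutes with $\mathcal L$ at $q=0$, as rotational invariance requires;
- tends to $1$ as $q\to\infty$;
- is the same for $\nu$ and $1-\nu$.

In the semiclassical limit, Landau coefficients $A_n$ correspond to $G=(1+A_n)^{-1}$ on the $n$th harmonic of the Fermi surface.

Equation (16) can be evaluated from the brackets $\langle u,u'\rangle=u\cdot(\mathcal L-RG)^{-1}u'$. In $2\times2$ matrix notation,

$$\bar M=\langle u,u\rangle-\langle u,j\rangle\langle j,j\rangle^{-1}\langle j,u\rangle. \tag{17}$$

For $G=1$ every bracket is a sum of the same type as Eq. (7).

### C. Symmetric RPA

Before the Hartree and exchange terms are included, our response at $m_b=0$ is $\nu\sigma_1\tau+\bar M$. The part of the resistivity due to $\bar M$ is

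$$\bar Z=\frac{\tau}{\nu\sigma_1}-(\nu\sigma_1\tau+\bar M)^{-1}. \tag{18}$$

We restore the band mass by adding $\bar Z$ to the resistivity of free electrons at filling $\nu$. Last, we make the exchange shift $A_0\to A_0-\nu v_{\rm ex}\delta B/2\pi$, which Levin and Son [6] introduced at $\nu=1/2$. It is represented by

$$W=\begin{pmatrix}1&-\nu q^2v_{\rm ex}/2\pi\omega\\0&1\end{pmatrix}. \tag{19}$$

The full prescription, which we call the symmetric RPA, is

$$\boxed{\;N=-(\nu M_1)^{-1}+\bar Z+N_v,\qquad M=-W^TN^{-1}W.\;} \tag{20}$$

Our main result is the following. *For every state $\nu=p/(2p+1)$, all positive $m_b$ and $m^*$, and every allowed $G$, Eq. (20) satisfies conditions (i)–(vi). At $m_b=0$ its collective modes have a gap that is uniform in $q$.*

At $\nu=1$ we have $p^*=0$ and $\bar M=0$, so there are no modes within the level and the conditions hold directly. We assume $p^*>0$ below.

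## V. ANALYTIC RESULTS

### A. Stability and Sum Rules

The function $\bar M$ is passive because $G>0$. We check that the inverse in Eq. (18) exists for $\mathrm{Im}\,\omega>0$. If $(\nu\sigma_1\tau+\bar M)\xi=0$, then $\xi^\dagger(\mathrm{Im}\,\bar M)\xi=0$, which forces $\xi_xu_x+\xi_yu_y=0$. Hence $\bar M\xi=0$, so $\tau\xi=0$ and $\xi=0$.

All three terms of $N$ are thus passive, and the first has a strictly positive imaginary part. It follows that $-N^{-1}$ exists and is passive. The matrix $W$ is analytic for $\omega\ne0$ and real on the real axis, so it preserves the sign of the spectral weights. This proves (i).

Equation (16) also gives

$$\|\bar M\|\le\|G^{-1}\|\,(|u_x|^2+|u_y|^2)\,\Omega/\mathrm{Im}\,\omega,$$

and Eq. (25) below shows that $u_\alpha=O(q)$. Therefore $\bar Z$, $N_v$, and $W-1$ vanish in each of three limits: $q\to0$, $\omega\to i\infty$, and $m_b\to0$ at fixed $\omega/\omega_c$. In each limit $M$ is asymptotic to $\nu M_1$. This proves (iii). It also proves (ii), since the weights in Eq. (2) sum to one and only $n=1$ survives at $q=0$.

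Now let $m_b\to0$ at fixed $\omega$. The first term of $N$ cancels the first term of $\bar Z$, so the limit exists. With $\chi_0=q^2\bar M_{xx}/2\pi\omega$, it is

$$\chi=\frac{\chi_0}{1+v\chi_0},\qquad M_{xy}=\frac{\nu\sigma_1+\bar M_{xy}}{1+v\chi_0}-\nu v_{\rm ex}\chi. \tag{21}$$

To find the modes, let $T\phi=Q(0;n\phi,0)$ for $\phi\perp a$. Let $G_1$ and $G_2$ be the two sector blocks of $QGQ$, and put $\lambda=q^2v/2\pi\Omega$. Eliminating the second sector from Eq. (16) gives

$$\chi=\frac{q^2}{2\pi\Omega}\;u_x\cdot\left(T^TG_2^{-1}T+\lambda u_xu_x^T-R^2G_1\right)^{-1}u_x. \tag{22}$$

The Cauchy-Schwarz inequality and $|t|^2+\kappa\le p^*$ imply

$$|n\phi|^2\ge|T\phi|^2=|n\phi|^2-\frac{(t\cdot n\phi)^2}{|t|^2+\kappa}\ge\frac{\kappa}{p^*}|n\phi|^2. \tag{23}$$

Every mode therefore obeys

$$\omega\ge\frac{\Omega}{\|G\|}\sqrt{\frac{\kappa}{p^*}}>0. \tag{24}$$

Appendix B shows that $\kappa\to p^*$ at large $q$. At small $q$, the condition $\phi\perp a$ makes the $n=1$ component of $\phi$ of order $q|\phi|$. Then $t\cdot n\phi=O(q)|n\phi|$, and $|T\phi|^2\ge[4-O(q^2)]|\phi|^2$. Since $\kappa$ is continuous and positive between these limits, the gap is uniform in $q$.

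### B. Particle-Hole Symmetry

Conjugation sends $p\to-p-1$ and $\beta\to-\beta$. It leaves $p^*$, $Y$, $\Omega$, and $u_y$ unchanged, and it reverses $u_x$. Thus $\chi_0$ and $\chi$ are even, while $\bar M_{xy}$ is odd. Adding Eq. (21) for the two states gives

$$M_{xy}^{(\nu)}+M_{xy}^{(1-\nu)}=\frac{\sigma_1}{1+v\chi_0}-v_{\rm ex}\chi=\sigma_1-(\sigma_1v+v_{\rm ex})\chi.$$

This is condition (iv), at all $q$ and $\omega$.

### C. Long Wavelengths

Write $a_n$ for the part of $a$ with a given $n$. Since $F_{kl}\propto Y^{n/2}[1+O(Y)]$, we have, up to errors $O(Y)$ in norm,

$$a\simeq t\simeq a_1+a_2,\qquad d\simeq\beta(a_1+2a_2).$$

Equation (8) gives $\kappa=O(Y)$. Applying $Q$, we find

$$u_x=\beta\,(a_2;0,0)+O(Y),\qquad u_y=|\beta|\,(0;a_2,-\sqrt\kappa)+O(Y). \tag{25}$$

To leading order $F_{k,k+2}^2=(k+1)(k+2)Y^2/4$. Equation (13) then gives

$$|a_2|^2\simeq\frac Y2\sum_k(f_k-f_{k+2})(k+1)(k+2)=Y\sum_k(2k+1)f_k=Y\,p(p+1). \tag{26}$$

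As $q\to0$, $Q$ removes just the $n=1$ components. The resolvent in Eq. (16) converges in norm for nonreal $R$, by Eq. (17). The uniform gap extends the convergence of $\bar M_{xy}/Y$ to $R=0$ and justifies taking the limit inside Eq. (3).

Because $G(0)$ commutes with $\mathcal L$, it preserves the $n=2$ blocks and acts in the same way on both of them. An eigenvector of this block, with eigenvalue $\mu$, contributes factors

$$\frac{\mu R}{4-\mu^2R^2}\quad\text{to }\bar M_{xx},\qquad\frac{2}{4-\mu^2R^2}\quad\text{to }\bar M_{xy}. \tag{27}$$

The static Hall response and the integral in Eq. (3) are both independent of $\mu$. Hence

$$\bar M_{xy}(q,0)\simeq\tfrac12\beta|\beta|\,|a_2|^2=\tfrac12\nu(p+1)z,\qquad\bar S\simeq\frac{z}{2\nu}\beta^2|a_2|^2=\tfrac12|p+1|z^2.$$

The interaction terms in Eq. (21) are $o(q^2)$, since $\chi_0=O(q^4)$. Using $\sigma_1=1-z/2+O(z^2)$, we obtain

$$M_{xy}(q,0)=\nu\left[1+\frac p4q^2+o(q^2)\right],\qquad\bar S=\frac{|p+1|}{8}q^4+o(q^4). \tag{28}$$

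This is condition (v) with $\mathcal S=p+2$, and the Haldane bound is saturated. In the modified RPA, the factor $p(p+1)$ in Eq. (26) is replaced by $p^2$. That gives $\bar S\simeq pq^4/8$ for $p>0$, which lies below the bound.

### D. Short Wavelengths

At large $q$ the two half charges scatter incoherently, and the constraint $Q$ no longer affects their total weight. Appendix B shows that

$$\lim_{q\to\infty}e^z\bar S(q)=\frac{|\beta|p^*}{2\nu}=1-\nu. \tag{29}$$

This is condition (vi), and it completes the proof of the main result.

Suppose the filling $\tilde p$ had been left free, with the levels filled in order. The shift would then require $\sum(2k+1)f_k=p(p+1)$, while condition (vi) would require $|\beta|\tilde p=2\nu(1-\nu)$. Both left sides increase strictly with $\tilde p$, so each equation has only one solution. Equations (12) and (13) show that the two solutions coincide.

### E. Large $p$

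Let $X=2\sqrt{p(p+1)}\,q$ and a nonreal $R$ be fixed. For $G=1$ and $p\to+\infty$, Appendix C gives

$$\nu\sigma_1\tau+\bar M=\tfrac12(\sigma_1-\beta)\,\tau+\tfrac14\,\tau Z_{\rm sc}\tau+O(p^{-3}). \tag{30}$$

Here $Z_{\rm sc}$ is the semiclassical form of Eq. (9) at filling $p+\frac12$.

We compare this with the Dirac theory [7] at $v=0$. Integrating out its gauge field gives

$$M=\tfrac12\sigma_1\tau-\tfrac14\tau(M^0)^{-1}\tau-\tfrac12m^*\omega,$$

where $M^0$ is evaluated at filling $p+\frac12$ and the last term comes from the dipole coupling. By Eq. (9), this is the right side of Eq. (30). The two theories thus agree through the orders retained in Ref. [7].

The deep magnetoroton minima found in Ref. [4] lie near the zeros $X_i$ of $J_1$ [19], and they were analyzed further in Refs. [7,20]. They persist in the present theory, and Eq. (22) gives their depth for a general Fermi liquid interaction.

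Take $v=2\pi e^2/\epsilon q$ and hold $m^*$ fixed. Suppose that the bounds on $G$ are uniform in $p$, and that $|\phi|^2/(\phi\cdot G\phi)\to\gamma_i$ for $\phi=t/n$ as $|p|\to\infty$ and $X\to X_i$. Appendix C shows that the energy $\Delta_i$ of the $i$th minimum satisfies

$$\Delta_i^2\sim\frac{e^2}{\epsilon\ell}\,\frac{\hbar^2}{m^*\ell^2}\,\frac{\gamma_iX_i}{64\,C_i\,|p|^3},\qquad C_i=\sum_{n\ge1}\frac{J_n'(X_i)^2}{n^2}, \tag{31}$$

where the magnetic length $\ell$ has been restored.

In the basis of Fermi surface harmonics, the soft mode has amplitudes $J_n(X_i)$ with $n\ge2$ [19]. For ordinary Landau coefficients, $\gamma_i$ is therefore the harmonic mean of the numbers $1+A_n$, $n\ge2$, with weights $J_n(X_i)^2$.

### F. Other Jain Sequences

For $m>1$, Nguyen and Son [10] showed that an additional spin-two mode is needed. It can be included through Eq. (9).

Let $\bar Z'$ be Eq. (18), with $G=1$, for the state $\nu'=p/(2p+1)$ at the same electron density. Its argument is then $z'=z\nu'/\nu$. Let $Z_1$ be the function $Z$ for one filled level, with $Y=z/\nu$ and an independent frequency scale $\Omega_1$. In Eq. (20) we set

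$$\bar Z=\bar Z'+2(m-1)Z_1. \tag{32}$$

Both terms are passive and vanish in the three limits of Sec. V A, so conditions (i)–(iii) hold.

At small $q$, Eqs. (25)–(27) give

$$\bar Z'_{xy}\simeq\frac z\nu\,\frac{2(p+1)}{4-R^2},\qquad\bar Z'_{yy}\simeq\frac z\nu\,\frac{|p+1|R}{4-R^2}.$$

The same expressions hold for $Z_1$, with $p+1$ replaced by $1$ and $R$ by $\omega/\Omega_1$. In each matrix inversion at $m_b=0$, the product of the diagonal entries is $o(q^2)$ uniformly on the imaginary frequency axis. The entries $M_{xx}$ and $M_{xy}$ are therefore given to the required order by $\nu\sigma_1\tau+\nu^2\tau\bar Z\tau$. We find

$$\mathcal S=p+2m,\qquad\lim_{q\to0}\frac{\bar S}{q^4}=\frac{|p+1|+2m-2}{8}. \tag{33}$$

Thus (v) holds as well. These values were obtained in Ref. [10] up to corrections of order $1/p$, and here they hold for every $p$. We make no claim about (iv) or (vi) for $m>1$.

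## VI. SUMMARY

We have constructed a response function for the states $\nu=p/(2p+1)$ that keeps the renormalized mass, Kohn's theorem, and the $f$-sum rule of the modified RPA. It is also stable and particle-hole symmetric. It has the exact strong-field cyclotron weights and the exact shift, saturates the Haldane bound, and gives the exact short-wavelength structure factor. These properties hold at every $p$ and for a general class of Fermi liquid interactions.

The theory remains an approximation. It is not derived from the microscopic Hamiltonian, $m^*$ is an input, and the modes have no width. We have not imposed the projected oscillator strength of Ref. [21], and at large $q$ the weight within the level lies at too high an energy. Near half filling the theory shares the long-wavelength behavior of the gauge theories, which recent wavefunction calculations have questioned [22]. We have made no comparison with numerical spectra.

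## APPENDIX A: QUANTUM MECHANICAL SUM

To prove Eq. (8), we multiply both sides by $e^{-2\theta r}$, with $\theta>0$, and sum over $r\ge1$. All the sums converge absolutely. Write

$$c=\coth\theta,\qquad s=1/\sinh\theta,\qquad h_n=\sinh n\theta,\qquad E=\tfrac12se^{-cY},$$

and let $I_n=I_n(sY)$ be the modified Bessel function. The Hille-Hardy formula [23] states that

$$g_n\equiv\sum_{k\ge0}F_{k,k+n}^2\,e^{-\theta(2k+n+1)}=E\,I_n.$$

The transition $k\to l$ contributes for $k<r\le l$. Summing over this range gives

$$\sum_re^{-2\theta r}=e^{-\theta(k+l+1)}sh_n,\qquad\sum_r(k+l+1-2r)^2e^{-2\theta r}=e^{-\theta(k+l+1)}\partial_\theta^2(sh_n).$$

We begin with the left side of Eq. (8). The oscillator sum rule gives $\kappa_r=\sum_{k<r\le l}[n^2F^2-(DF)^2]/(nY)$. By Eq. (6),

$$n^2F^2-(DF)^2=[2n^2-2Y(k+l+1)+Y^2-2(Y\partial_Y)^2]F^2.$$

Therefore

$$\sum_re^{-2\theta r}\kappa_r=\sum_{n\ge1}\frac{sh_n}{nY}\,[2n^2+2Y\partial_\theta+Y^2-2(Y\partial_Y)^2]\,g_n.$$

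Using $\partial_\theta s=-cs$, $\partial_\theta c=-s^2$, and Bessel's equation, we have

$$\partial_\theta g_n=E\,[(s^2Y-c)I_n-csYI_n'],$$

$$(Y\partial_Y)^2g_n=E\,[(n^2-cY+(c^2+s^2)Y^2)I_n-2csY^2I_n'].$$

Since $2I_n'=I_{n-1}+I_{n+1}$, the result is

$$\sum_re^{-2\theta r}\kappa_r=EY\sum_{n\ge1}\frac{h_n}{n}\left[s(1-2c^2)I_n+cs^2(I_{n-1}+I_{n+1})\right]. \tag{A1}$$

For the right side, the function $U=sh_n$ satisfies

$$U''=(n^2-1)U-2cU',\qquad 2U'=s^2[(n-1)h_{n+1}-(n+1)h_{n-1}].$$

Partial fractions and $h_{n+1}+h_{n-1}=2(c/s)h_n$ then give, for $n\ge2$,

$$\frac{U''}{n(n^2-1)}=s(1-2c^2)\frac{h_n}{n}+cs^2\left[\frac{h_{n+1}}{n+1}+\frac{h_{n-1}}{n-1}\right].$$

We multiply this by $EYI_n$ and sum over $n\ge2$. After shifting indices, we obtain all of Eq. (A1) except the terms

$$EY\left[s(1-2c^2)h_1I_1+cs^2\left(h_1I_0+\tfrac12h_2I_1\right)\right]=EY\,(csI_0-s^2I_1).$$

These are supplied by the first term of Eq. (8), because

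$$\sum_re^{-2\theta r}\,2rF_{r-1,r}^2=-\partial_\theta g_1=EY\,(csI_0-s^2I_1).$$

The two sides of Eq. (8) have the same generating function, so they are equal.

## APPENDIX B: SHORT-WAVELENGTH LIMIT

For fixed $k$, the numbers $F_{kl}^2(Y)$ are the level probabilities of a displaced oscillator state. They are bounded by a Poisson distribution of mean $Y$ times a polynomial in $n$ and $Y$. Their weight outside $|n-Y|<\varepsilon Y$ is thus exponentially small, even after multiplication by powers of $n$.

Each occupied level therefore contributes $1+o(1)$ to Eq. (8), so $\kappa\to p^*$. We also have $G\to1$ and $\lambda|u_x|^2\to0$. By Eq. (23), the operator in Eq. (22) at $R=iy$ lies between $[1\pm o(1)](n^2+y^2)$ as a quadratic form on $a^\perp$, uniformly in $y$.

Let $(\phi,\phi')_y=\phi\cdot(n^2+y^2)^{-1}\phi'$. Inverting on $a^\perp$ and using Eq. (3), we obtain

$$e^z\bar S=[1+o(1)]\,\frac z\nu\,\frac2\pi\int_0^\infty dy\left[(d,d)_y-\frac{(a,d)_y^2}{(a,a)_y}\right]. \tag{B1}$$

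The vector $a$ and the two terms of $d$ are concentrated near $n=Y$ and $n=(1\pm\beta)^2Y$ respectively. These three windows are disjoint for small $\varepsilon$. The first term of Eq. (B1) thus gives

$$\frac2\pi\int_0^\infty(d,d)_y\,dy=\sum\frac{d^2}{n}\sim\frac{p^*}{2Y}.$$

For the second term, split each vector into its parts inside and outside the window of $a$. The Cauchy-Schwarz inequality gives

$$\frac{(a,d)_y^2}{(a,a)_y}\le2(d_{\rm in},d_{\rm in})_y+2(d,d)_y\,\frac{(a_{\rm out},a_{\rm out})_y}{(a,a)_y}.$$

The last ratio is at most $4Y^2|a_{\rm out}|^2/|a_{\rm in}|^2$ for all $y$. Both $d_{\rm in}$ and $a_{\rm out}$ are exponentially small, so the second term of Eq. (B1) is negligible. Since $z/Y=|\beta|$, Eq. (29) follows.

## APPENDIX C: SEMICLASSICAL LIMIT

By Sec. V B it suffices to take $p>0$. We hold $X^2=4p^*Y$ fixed. The term $Y^2$ in Eq. (6) is then $O(p^{-2})$, and without it Eq. (6) is Bessel's equation. Matching at $Y=0$ gives

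$$F_{kl}=J_n\!\left(\sqrt{2(k+l+1)Y}\right)+O(p^{-2})$$

at fixed $n$, and likewise for $DF_{kl}$. The bound $|F_{kl}|\le(lY)^{n/2}/n!$ controls the sums over $n$.

For $n\le p_0$ the weights $w$ with a given $n$ sum to $n$. Under these weights $(k+l+1)/2$ has mean exactly $p^*$ and variance $O(n^2)$. There is therefore no correction of relative order $1/p$, and

$$|a_n|^2=\frac{4p^*n^2J_n^2}{X^2},\qquad a_n\cdot t_n=\frac{4p^*nJ_nJ_n'}{X},\qquad|t_n|^2=4p^*J_n'^2, \tag{C1}$$

with errors $O(1/p)$. The identification of the two $n=1$ amplitudes changes these quantities only within the same error.

Equation (C1) gives the semiclassical response of Ref. [4] at filling $p^*=p+\frac12+O(1/p)$. We also have

$$d=\beta nt+O(p^{-5/2}),\qquad(\beta p^*)^2=\tfrac14+O(p^{-2}),\qquad z=O(p^{-2}).$$

Because $Z=O(1/p)$, Eq. (30) follows.

We turn to Eq. (31). By Eq. (22), the lowest mode has

$$R^2=\min_{\phi\perp a}\frac{T\phi\cdot G_2^{-1}T\phi+\lambda(u_x\cdot\phi)^2}{\phi\cdot G\phi},\qquad\lambda\to\frac{e^2m^*X}{\epsilon}. \tag{C2}$$

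We minimize also over a fixed compact interval of $X$ around $X_i$ that contains no other zero of $J_1$. Summing Eq. (C1) gives

$$\kappa=2p^*J_1^2+O(1/p),\qquad a\cdot(t/n)=2p^*J_0J_1/X+O(1/p). \tag{C3}$$

For an upper bound, take $X=X_i$ and let $\phi$ be the projection of $t/n$ onto $a^\perp$. By Eq. (C3), $\phi=t/n+O(p^{-2})\,a$. Since $|Q(0;t,0)|^2\le\kappa$, we have $|T\phi|^2=O(1/p)$. Also $|\phi|^2\sim4pC_i$, and $u_x\cdot\phi\simeq\beta|t|^2\to\frac12$. Hence

$$R^2\le\frac{\lambda\gamma_i}{16\,pC_i}\,[1+o(1)]. \tag{C4}$$

For the lower bound, let $\phi$ be a normalized minimizer. Equation (C4) implies $|T\phi|=O(p^{-1/2})$. By the definition of $T$, there is a number $b$ such that

$$(0;n\phi,0)=b\,(0;t,\sqrt\kappa)+T\phi.$$

The middle component gives $\phi=b\,t/n+O(p^{-1/2})$, so $b^2$ is of order $1/p$. The last component then gives $\kappa=O(1)$, and Eq. (C3) forces $X\to X_i$.

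It follows that $(u_x\cdot\phi)^2\sim1/(16pC_i)$ and $\phi\cdot G\phi\to1/\gamma_i$. Dropping the nonnegative first term in the numerator of Eq. (C2) gives the reverse of Eq. (C4). Multiplication by $\Omega^2\sim(2pm^*)^{-2}$ yields Eq. (31).
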